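\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\qed{~\hbox{$\Box$}}
\def\s{\vskip6pt}
\def\C{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cB{{\mathcal B}}
\def\cI{{\mathcal I}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{\bf The index of Lagrangian surfaces:\\
contracted base divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider surfaces of general type with four holomorphic $1$-forms
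satisfying $\alpha_1\wedge\alpha_2+\alpha_3\wedge\alpha_4=0$.
Barja, Naranjo and Pirola conjectured that $K^2\ge 8\chi$ if the base
divisor of these forms is contracted. Bastianelli, Pirola and Stoppino found
a counterexample. We prove a sharp corrected inequality, valid for every
contracted base divisor. It shows that the conjecture is true when the
divisor has no rational component. When $K$ is ample, it shows that the
conjecture is true for connected divisors, and that $3K^2\ge 23\chi$ for all
contracted ones.
\end{abstract}

\section{Introduction}

This paper is about the {\it topological index} of Lagrangian surfaces, and
about the way in which their singularities affect its sign.

\s

Let $X$ be a smooth complex projective surface with canonical divisor $K$,
and put $\chi=\chi(\cO_X)$. The index of $X$ is
$$
\tau(X)=\frac13\bigl(K^2-2c_2(X)\bigr)=K^2-8\chi\,.
$$
Suppose that $X$ is immersed in an abelian fourfold as a Lagrangian surface
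for a holomorphic symplectic form. Then the normal bundle of $X$ is its
cotangent bundle, and so $\tau(X)=0$. Products of two curves are the obvious
examples. Lagrangian surfaces of a different kind were constructed by
Bogomolov and Tschinkel \cite{BT}.

\s

Barja, Naranjo and Pirola \cite{BNP} asked what becomes of this equality in
the presence of singularities. They considered minimal surfaces of general
type with a four-dimensional space $V$ of holomorphic $1$-forms satisfying a
relation of rank $4$. Let $F$ be the divisor along which $V$ fails to
generate the cotangent bundle. One says that $F$ is {\it contracted} if the
forms of $V$ restrict to zero on its components (see
Definition~\ref{system}). It is proved in \cite{BNP} that $\tau(X)\ge0$ if
$F=0$, or if $F$ is contracted, reduced, connected and has normal crossings.
It is conjectured there that it is enough for $F$ to be contracted.

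This turned out to be false. Bastianelli, Pirola and Stoppino \cite{BPS}
constructed Lagrangian surfaces of index $-2$ with contracted base divisor.
This leaves the problem of deciding when the conjecture holds, and what
replaces it in general.

\s

We give a lower bound for the index which puts no condition on the
multiplicities, the singularities or the number of components of $F$. If $F$
is contracted and $D$ is its support, then
\begin{equation}\label{intro}
3\,\tau(X)\ \ge\ K\cdot D-e(D)-n_2\,.
\end{equation}
Here $e(D)$ is the topological Euler characteristic, and $n_2$ is the number
of $(-2)$-curves in $D$. Equality holds for the surfaces of \cite{BPS}.

It follows that the conjecture is true whenever $D$ has no rational
component. If $K$ is ample, each connected component of $D$ lowers the bound
for $\tau(X)$ by at most $1/3$. In this case, therefore, the hypotheses
``reduced'' and ``normal crossings'' can be removed from the theorem of
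\cite{BNP}. For ample $K$ we also obtain
$$
K^2\ \ge\ \frac{23}{3}\,\chi
$$
for every contracted base divisor. Base divisors which are not contracted
are not treated here, see Remark~\ref{limits}.

\s

The paper is arranged as follows.

In Section~\ref{sys}, we define Lagrangian systems of $1$-forms. We prove an
identity between the Chern classes of the sheaf generated by such a system.
This is the only place where the relation between the forms is used.

In Section~\ref{log}, we study logarithmic forms along a singular curve. We
compare the singular scheme of a foliation with a first integral to two
adjoint ideals of the curve (Proposition~\ref{local}), and we prove
vanishing statements for these two ideals.

In Section~\ref{ind}, we prove (\ref{intro}), which is Theorem~\ref{main},
and draw its consequences. The idea is to write the excess contribution of
the multiple components of $F$ as a sum of two Euler characteristics, and to
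bound each of them by means of one adjoint ideal.

The final section contains examples.

\section{Lagrangian systems of $1$-forms}\label{sys}

Let $X$ be a smooth complex projective surface. We write $\Omega$ for its
cotangent sheaf and $\omega=\cO_X(K)$. The colength of an ideal $I$ is
denoted by $\col I$. A {\it $(-b)$-curve} is a smooth rational curve of
self-intersection $-b$.

\begin{definition}\label{system}
A {\rm Lagrangian system} on $X$ is a four-dimensional subspace
$V\subset H^0(X,\Omega)$ which generates $\Omega$ at the general point, and
which has a basis $\alpha_1,\ldots,\alpha_4$ with
$$
\alpha_1\wedge\alpha_2+\alpha_3\wedge\alpha_4=0
\quad\hbox{in}\quad H^0(X,\omega)\,.
$$
Its {\rm base divisor} $F$ is the fixed part of the linear system defined by
the image of $\bigwedge^2V$ in $H^0(X,\omega)$. We say that $F$ is
{\rm contracted} if every form in $V$ pulls back to zero on the
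normalization of every component of $F$.
\end{definition}

In \cite{BNP}, surfaces with such a system are called {\it generalized
Lagrangian}.

\begin{example}\rm
Let $a:X\to A$ be a generically finite morphism to an abelian fourfold.
Assume that $a(X)$ is not contained in a translate of a proper abelian
subvariety, and that it is Lagrangian for a holomorphic symplectic form.
Then $V=a^*H^0(A,\Omega_A)$ is a Lagrangian system. Its base divisor is
contracted if and only if $a$ is an immersion at the general point of every
curve which it does not map to a point. This happens, for instance, if $a$
is a resolution of a Lagrangian surface with isolated singularities.
\end{example}

Let $\cM\subset\Omega$ be the subsheaf generated by $V$, and let
$Q\subset\Omega$ be its double dual. Then $Q$ is locally free of rank $2$,
the quotient $Q/\cM$ has finite length, and $\det Q=\cO_X(K-F)$.

\begin{lemma}\label{chern}
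Let $\alpha\in V$. Suppose that the zero scheme $\Sigma'$ of $\alpha$,
regarded as a section of $Q$, is finite. Define an ideal sheaf $\cB$ by
$$
\alpha\wedge\cM=\cB\otimes\det Q\,.
$$
Then $\cB$ is contained in the ideal of $\Sigma'$, has finite colength, and
$$
(K-F)^2=\length\Sigma'+\col\cB\,.
$$
\end{lemma}
{\it Proof.} Let $P$ be the kernel of $V\otimes\cO_X\to\cM$. It is a
saturated subsheaf of rank $2$. The sheaf $Q^*=\cM^*$ is the kernel of
$V^*\otimes\cO_X\to P^*$, so it is a saturated subsheaf of rank $2$ in
$V^*\otimes\cO_X$.

Contraction with
$w=\alpha_1\wedge\alpha_2+\alpha_3\wedge\alpha_4\in\bigwedge^2V$ is an
isomorphism $V^*\to V$. The composition
$$
Q^*\to V^*\otimes\cO_X\to V\otimes\cO_X\to Q
$$
is the contraction with the image of $w$ in $\det Q$, which is zero. Hence
this isomorphism carries $Q^*$ onto $P$, and we get an exact sequence
$$
0\to Q^*\to V\otimes\cO_X\to Q\to Q/\cM\to0\,.
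$$
Taking $\ch_2$, we find
\begin{equation}\label{ch}
c_1(Q)^2-2c_2(Q)=\length(Q/\cM)\,.
\end{equation}
We have $c_2(Q)=\length\Sigma'$. Wedge product with $\alpha$ identifies
$Q/\cO_X\alpha$ with $\cI_{\Sigma'}\otimes\det Q$, and $\cM/\cO_X\alpha$
with $\cB\otimes\det Q$. Therefore
$$
\length(Q/\cM)=\col\cB-\length\Sigma'\,,
$$
and the assertion follows from (\ref{ch}).
\qed

\s

We now describe a neighbourhood of a contracted base divisor.

\begin{lemma}\label{prim}
Suppose that $F$ is contracted, and let $D$ be its support. Then the
intersection matrix of the components of $D$ is negative definite. On a
small analytic neighbourhood $U$ of $D$, every form in $V$ has a unique
holomorphic primitive vanishing on $D$. The set of common zeros of these
primitives is $D$.
\end{lemma}
{\it Proof.} The real $(1,1)$-class
$\theta=[\sqrt{-1}\sum\alpha_i\wedge\overline{\alpha_i}]$ satisfies
$\theta^2>0$ and is orthogonal to the components of $D$. By the Hodge index
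theorem, a divisor $G$ supported on $D$ with $G^2\ge0$ is numerically
trivial. Write $G=G_1-G_2$, where $G_1,G_2$ are effective and have no common
component. Then $G_1^2=G_2^2=G_1\cdot G_2\ge0$. So $G_1$ and $G_2$ are
numerically trivial too, and hence zero. This proves the first assertion.

The forms in $V$ are closed. Near a point $p\in D$, the primitive which
vanishes at $p$ vanishes on $D$, because $F$ is contracted. These local
primitives glue along $D$. If all of them vanish on a germ of a curve, then
all forms in $V$ are conormal to that germ, so it lies in $D$. It remains to
shrink $U$.
\qed

\s

By Grauert's criterion \cite{G}, the connected components of $D$ can be
contracted to points of a normal complex surface. We always take for $U$ the
preimage of a union of small disjoint Stein neighbourhoods of these points.
Then $H^2(U,-)$ vanishes on coherent sheaves, so that $H^1(U,-)$ is right
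exact.

\section{Logarithmic forms and adjoint ideals}\label{log}

Let $D$ be a reduced curve on a smooth complex surface $U$. Choose a
composition $\sigma:Y\to U$ of blow-ups over the singular points of $D$,
such that the reduced total transform $D_Y$ has simple normal crossings and
the strict transform $\widetilde D$ is smooth. Thus
$\nu:\widetilde D\to D$ is the normalization. Define ideal sheaves
$\fc\subset\fa\subset\cO_U$ by
$$
\fc\otimes\omega(D)=\sigma_*\omega_Y(\widetilde D)\,,\qquad
\fa\otimes\omega(D)=\sigma_*\omega_Y(D_Y)\,.
$$
They are trivial away from the singular points of $D$. Since
$\sigma_*\omega_Y=\omega$ and $R^1\sigma_*\omega_Y=0$, there is an exact
sequence
\begin{equation}\label{adj}
0\to\omega\to\fc\otimes\omega(D)\to\nu_*\omega_{\widetilde D}\to0\,.
\end{equation}

Fix a singular point $p$ of $D$, and pass to stalks at $p$. Write $\cO$ for
the local ring of $U$, and $\widetilde\cO$ for the normalization of $\cO_D$.
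Let $\delta=\dim\widetilde\cO/\cO_D$, and let $f_1,\ldots,f_k$ be equations
of the branches of $D$. The Milnor number of $D$ at $p$ is
$$
\mu_p=2\delta-k+1\,.
$$
By (\ref{adj}), we have $\cO/\fc\cong\omega_D/\nu_*\omega_{\widetilde D}$.
Rosenlicht's residue pairing \cite[Ch.~IV]{Se} identifies this $\cO$-module
with the $\C$-dual of $\widetilde\cO/\cO_D$. In particular $\col\fc=\delta$.

Let $h\in\cO$ be a unit times $\prod f_i^{m_i}$, where all $m_i\ge1$, and
put $f=\prod f_i$. We denote by $J\subset\cO$ the ideal generated by the two
coefficients of the holomorphic form
$$
\eta=f\,\frac{dh}{h}\,.
$$

\begin{proposition}\label{local}
We have $\col J\le\mu_p$. Moreover, for every $z\in\cO$,
\begin{equation}\label{three}
\col\bigl(\fa+(z)\bigr)+\col\bigl(\fc+(z)\bigr)+\col(J:z)\ \ge\ \col J\,.
\end{equation}
\end{proposition}
{\it Proof.} We use residues of logarithmic $1$-forms, as in the work of
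Saito \cite{Sa}. The residues of $dh/h$ along the components of $D_Y$ are
positive integers. So near $\sigma^{-1}(p)$ this form is a nowhere vanishing
section of $\Omega_Y(\log D_Y)$, and wedge product with it gives an exact
sequence
$$
0\to\cO_Y\to\Omega_Y(\log D_Y)\to\omega_Y(D_Y)\to0\,.
$$
Let $\Lambda$ be the stalk of $\sigma_*\Omega_Y(\log D_Y)$ at $p$. As
$R^1\sigma_*\cO_Y=0$, we get
$$
\Lambda\Big/\cO\,\frac{dh}{h}\ \cong\ \fa\otimes\omega(D)\,.
$$
The image of $\Omega\subset\Lambda$ is $J\otimes\omega(D)$. Thus
$J\subset\fa$, and
$$
\fa/J\ \cong\ \Lambda\Big/\Bigl(\Omega+\cO\,\frac{dh}{h}\Bigr)\,.
$$
Consider the residue along $\widetilde D$, which is an $\cO$-linear map
$\Lambda\to\widetilde\cO$. A form with zero residue is holomorphic outside
$p$, and so lies in $\Omega$ by Hartogs' theorem. The residue of $dh/h$ is
the unit $m=(m_1,\ldots,m_k)$ of $\widetilde\cO$. Dividing the residue by
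$m$, we obtain an injection of $\cO$-modules
\begin{equation}\label{inj}
\fa/J\ \hookrightarrow\ \widetilde\cO/\cO_D\,.
\end{equation}

The forms $d\log f_1\wedge d\log f_i$, for $i=2,\ldots,k$, belong to
$\fa\otimes\omega(D)$. The Poincar\'e residue of the $i$th form has a pole
on the $i$th branch, and is zero on the $j$th branch for $j\ne1,i$. By
(\ref{adj}), these forms are linearly independent modulo
$\fc\otimes\omega(D)$. Hence $\col\fa\le\delta-k+1$. Together with
(\ref{inj}), this gives $\col J\le\mu_p$.

For an $\cO$-module $T$ of finite length, the kernel and the cokernel of
multiplication by $z$ have the same dimension. Call it $d(T)$. This number
is subadditive in exact sequences, does not increase on passing to a
submodule, and does not change on passing to the $\C$-dual. By (\ref{inj}),
$$
d(\cO/J)\le d(\cO/\fa)+d(\fa/J)\le d(\cO/\fa)+d(\widetilde\cO/\cO_D)
=d(\cO/\fa)+d(\cO/\fc)\,.
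$$
Since $\col(J:z)=\col J-d(\cO/J)$, this is (\ref{three}).
\qed

\s

Suppose now that $D$ is compact with negative definite intersection matrix,
and that $U$ is chosen as at the end of Section~\ref{sys}. We need the
following form of the Grauert--Riemenschneider theorem.

\begin{theorem}\label{GR} {\rm (Laufer \cite{La})}
Let $Y$ be a resolution of a small Stein neighbourhood of a normal surface
singularity. If a line bundle $M$ on $Y$ has nonnegative degree on every
exceptional curve, then $H^1(Y,\omega_Y\otimes M)=0$.
\end{theorem}

\begin{lemma}\label{van}
Let $M$ be a line bundle on $U$ with $M\cdot E\ge0$ for all components $E$
of $D$.

\noindent{\rm (i)} The dimension of
$H^1(U,\fc\otimes\omega(D)\otimes M)$ is at most the number of components
$E$ with $M\cdot E=0$.

\noindent{\rm (ii)} If every connected component of $D$ contains a curve $E$
with $M\cdot E>0$, then $H^1(U,\fa\otimes\omega(D)\otimes M)=0$.
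\end{lemma}
{\it Proof.} By (\ref{adj}) and Theorem~\ref{GR}, the group in (i) is
$H^1(\widetilde D,\omega_{\widetilde D}\otimes\nu^*M)$. It is dual to
$H^0(\widetilde D,\nu^*M^{-1})$, which gives (i).

By the Leray spectral sequence, the group in (ii) embeds in
$H^1(Y,\omega_Y(D_Y)\otimes\sigma^*M)$. By Theorem~\ref{GR}, the latter
equals $H^1(D_Y,\omega_{D_Y}\otimes\sigma^*M)$, which is dual to
$H^0(D_Y,\sigma^*M^{-1})$. A section of $\sigma^*M^{-1}$ vanishes on every
component of negative degree. On a component of degree zero, it vanishes
identically as soon as it has one zero. Since $D_Y$ is reduced, the
hypothesis forces the section to be zero.
\qed

\section{A lower bound for the index}\label{ind}

The following theorem is the main result of the paper.

\begin{theorem}\label{main}
Let $X$ be a minimal surface of general type, with a Lagrangian system whose
base divisor is contracted. Let $D$ be the support of the base divisor, and
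let $n_2$ be the number of $(-2)$-curves in $D$. Then
$$
3\,\tau(X)\ \ge\ K\cdot D-e(D)-n_2\,.
$$
\end{theorem}

Let $\cI\subset\cO_U$ be the ideal generated by the primitives of
Lemma~\ref{prim}. We first treat the case where $\cI$ is invertible. Here we
must allow surfaces which are not minimal.

\begin{proposition}\label{prep}
Let $X$ be a smooth projective surface, with a Lagrangian system whose base
divisor is contracted and has support $D$. Suppose that $\cI=\cO_U(-Z)$ for
a divisor $Z$, and that $(K-Z)\cdot E\ge0$ for all components $E$ of $D$.
Let $n_0$ be the number of components with $K\cdot E=Z\cdot E=0$. Then
$$
3\,\tau(X)\ \ge\ K\cdot D-e(D)-n_0\,.
$$
\end{proposition}
{\it Proof.} The divisor $Z$ has support $D$, so $W=Z-D$ is effective. The
bundle $\cO_U(-Z)$ is generated by the primitives. Hence $Z\cdot E\le0$ for
all components $E$ of $D$. By Lemma~\ref{prim}, the inequality is strict for
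at least one $E$ in each connected component.

Take a general $\alpha\in V$, and let $h$ be its primitive. Outside $D$ and
a finite set, $V$ generates $\Omega$. So $\alpha$ has finitely many zeros
outside $D$. Write the divisor of $h$ as $Z+H$. By Bertini's theorem, $H$
meets $D$ transversally, at $-Z\cdot D$ smooth points of $D$.

\s

We first compute the index from the zeros of $\alpha$. At a point of $D$
there are three possibilities.

(a) The point is smooth on $D$ and is not on $H$. In suitable coordinates
$h=u^m$, and $\alpha=u^{m-1}\cdot m\,du$.

(b) The point is on $H$. In suitable coordinates $h=u^mv$, and
$\alpha=u^{m-1}(mv\,du+u\,dv)$.

(c) The point $p$ is singular on $D$. Then $h$ is an equation of $Z$, and
$\alpha=(h/f)\,\eta$ in the notation of Section~\ref{log}. We write $J_p$
for the corresponding ideal $J$.

Thus the divisorial part of the zero scheme of $\alpha$ is $W$. We get an
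exact sequence
$$
0\to\cO_X(W)\to\Omega\to\cI_\Sigma\otimes\cO_X(K-W)\to0
$$
with $\Sigma$ finite. Put $j=\sum_p\col J_p$, where $p$ runs over the
singular points of $D$. The part of $\Sigma$ on $D$ has length
$j-Z\cdot D$. Let $r$ be the length of the part outside $D$. Then
\begin{equation}\label{tau}
3\,\tau(X)=W^2+(K-W)^2-2(r+j-Z\cdot D)\,.
\end{equation}

\s

Next we eliminate $r$. All forms in $V$ vanish on $W$, so
$Q\subset\Omega(-W)$. It follows that $\alpha$ has finitely many zeros as a
section of $Q$, and Lemma~\ref{chern} applies. Outside $D$ we have
$Q=\Omega$, hence $\Sigma'=\Sigma$ and $\cB\subset\cI_\Sigma$ there.
Therefore
\begin{equation}\label{r}
(K-F)^2\ \ge\ 2r+\sum_p\col\cB_p\,.
\end{equation}

If two functions are divisible by $u^m$, the wedge product of their
differentials is divisible by $u^{2m-1}$. So we can write
$$
F=2Z-D+N
$$
with $N$ effective and supported on $D$. Put $L=K+D-2Z$, so that $K-F=L-N$.
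Using $K-W=L+Z$ and $Z=D+W$, one finds
$$
W^2+(K-W)^2-L^2+2Z\cdot D=D^2+2K\cdot D+2W\cdot(K-Z)\,.
$$
The last term is nonnegative by hypothesis. Combining (\ref{tau}) and
(\ref{r}), we get
\begin{equation}\label{mid}
3\,\tau(X)\ \ge\ D^2+2K\cdot D-2j+(2L\cdot N-N^2)+\sum_p\col\cB_p\,.
\end{equation}

\s

We now estimate the excess term. By the Riemann--Roch theorem,
$$
2L\cdot N-N^2=\chi(\cO_N(L))+\chi(\cO_N(L+K))\,.
$$
Let $z_p$ be a local equation of $N$ at $p$.

Apply Lemma~\ref{van}\,(ii) with $M=\cO_U(-2Z)$. It gives
$H^1(U,\fa\otimes\cO_U(L))=0$. The image of this sheaf in $\cO_N(L)$ then
has no $H^1$, so its Euler characteristic is nonnegative. The quotient of
$\cO_N(L)$ by this image is supported at the singular points of $D$. Hence
$$
\chi(\cO_N(L))\ \ge\ \sum_p\col\bigl(\fa_p+(z_p)\bigr)\,.
$$
Apply Lemma~\ref{van}\,(i) with $M=\cO_U(K-2Z)$. This bundle has
nonnegative degree on all components of $D$, and degree zero on exactly
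$n_0$ of them. In the same way we obtain
$$
\chi(\cO_N(L+K))\ \ge\ \sum_p\col\bigl(\fc_p+(z_p)\bigr)-n_0\,.
$$

Near a singular point $p$ of $D$, every primitive is of the form $h\varphi$
with $\varphi$ holomorphic, and
$$
\alpha\wedge d(h\varphi)=\frac{h^2}{f}\ \eta\wedge d\varphi\,.
$$
Since $h^2/f$ is an equation of $2Z-D=F-N$, this shows that
$z_p\cB_p\subset J_p$. So $\col\cB_p\ge\col(J_p:z_p)$.

We add the three estimates and use (\ref{three}). The result is
$$
(2L\cdot N-N^2)+\sum_p\col\cB_p\ \ge\ j-n_0\,.
$$
Then (\ref{mid}) becomes
$$
3\,\tau(X)\ \ge\ D^2+2K\cdot D-j-n_0\,.
$$
Finally, Proposition~\ref{local} and the adjunction formula give
$$
j\ \le\ \sum_p\mu_p=e(D)+K\cdot D+D^2\,,
$$
and the proposition follows.
\qed

\s

\noindent
{\it Proof of Theorem~\ref{main}.} Write $\cI$ as the product of an
invertible ideal and an ideal $\cI_0$ of finite colength. Blow up a zero of
$\cI_0$, and repeat the process with the pull-back of $\cI$. After a finite
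number $t$ of steps, we reach a surface $X'$ on which $\cI$ becomes an
invertible ideal $\cO(-Z')$. The pull-back of $V$ is a Lagrangian system on
$X'$. All centres lie over $D$, so its base divisor is contracted, and the
support $D'$ of this divisor is the preimage of $D$.

We check that $(K_{X'}-Z')\cdot E\ge0$ for each component $E$ of $D'$. In
all cases $-Z'\cdot E\ge0$. If $E$ is the strict transform of a component
$E_0$ of $D$, then $K_{X'}\cdot E\ge K\cdot E_0\ge0$. If $E$ is exceptional
and $E^2\le-2$, then $K_{X'}\cdot E\ge0$. If $E$ is exceptional and
$E^2=-1$, then no point of $E$ has been blown up. In this case $-Z'\cdot E$
is the order of the current ideal $\cI_0$ at the centre which produced $E$,
so it is at least $1=-K_{X'}\cdot E$.

So Proposition~\ref{prep} applies to $X'$. A component $E_0$ of $D$ with
$K\cdot E_0=0$ is a $(-2)$-curve, and therefore $n_0\le n_2+t$. Blowing up a
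point of multiplicity $m$ on the reduced curve $D$ increases $K\cdot D$ by
$m-1\ge0$, increases $e(D)$ by $1$, and decreases the index by $1$. We
conclude that
$$
3\,\tau(X)=3\,\tau(X')+3t\ \ge\ K\cdot D-(e(D)+t)-(n_2+t)+3t\,.
$$
Since $t\ge0$, this proves the theorem.
\qed

\s

In the three corollaries below, $X$ and $D$ are as in Theorem~\ref{main}.

\begin{corollary}\label{irr}
If no component of $D$ is a rational curve, then $K^2\ge8\chi$. The
inequality is strict if $D\ne0$.
\end{corollary}
{\it Proof.} We have $n_2=0$ and $e(D)\le e(\widetilde D)\le0$. Moreover
$K\cdot E>0$ for every component $E$ of $D$.
\qed

\s

Suppose now that $n_2=0$. This is automatic if $K$ is ample. Let $C$ be a
connected component of $D$, with $n$ irreducible components. Then
$K\cdot C\ge n$ and $e(C)=n+1-b_1(C)$, so that
\begin{equation}\label{minus}
K\cdot C-e(C)\ \ge\ -1\,.
\end{equation}
We call $C$ {\it critical} if equality holds. This means that $b_1(C)=0$ and
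that $K\cdot E=1$ for all components $E$ of $C$. Every component of a
critical curve is rational and unibranch. By adjunction, it is either a
$(-3)$-curve, or a curve with one ordinary cusp and self-intersection $-1$.

\begin{corollary}\label{crit}
Suppose that $n_2=0$, and let $s$ be the number of critical connected
components of $D$. Then
$$
K^2\ \ge\ 8\chi-\frac s3\,.
$$
In particular, $K^2\ge8\chi$ if $D$ has at most two connected components.
\end{corollary}
{\it Proof.} The first assertion follows from Theorem~\ref{main} and
(\ref{minus}). The second holds because $K^2-8\chi$ is an integer.
\qed

\s

To bound $s$, we use the logarithmic orbifold Bogomolov--Miyaoka--Yau
inequality (Miyaoka \cite{Mi}, Langer \cite{Ln}) in the following form. Let
$S$ be a projective surface with quotient singularities, and let $B$ be a
reduced curve on $S$. Assume that $(S,B)$ is log canonical and that some
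positive multiple of $K_S+B$ is effective. Then
\begin{equation}\label{bmy}
(K_S+B)^2\ \le\ 3\Bigl(e(S\setminus B)
-\sum_{q\in S\setminus B}\Bigl(1-\frac1{|G_q|}\Bigr)\Bigr)\,,
\end{equation}
where $G_q$ is the local fundamental group at $q$.

\begin{corollary}\label{slope}
If $n_2=0$, then \ $3K^2\ge23\chi$.
\end{corollary}
{\it Proof.} Choose one irreducible curve in each critical component of $D$.
Suppose that $s_1$ of these disjoint curves are $(-3)$-curves and that $s_2$
are cuspidal, so that $s=s_1+s_2$.

Resolve each cusp by three blow-ups, and call the resulting surface $Y$. The
preimage of a cuspidal curve consists of a $(-1)$-curve $B_0$ and three
disjoint smooth rational curves $E_2,E_3,E_7$ meeting it transversally, with
$E_b^2=-b$. Contract all the curves $E_b$ and the $s_1$ chosen
$(-3)$-curves. We get a projective surface $S$ with cyclic quotient
singularities. Let $B\subset S$ be the sum of the images of the curves
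$B_0$.

The pull-back of $K_S+B$ to $Y$ is obtained from $K_Y$ by adding
$\frac13E$ for each chosen $(-3)$-curve $E$, and
$$
B_0+\frac12E_2+\frac23E_3+\frac67E_7
$$
for each chosen cuspidal curve. Hence $(S,B)$ is log canonical, a multiple
of $K_S+B$ is effective, and
$$
(K_S+B)^2=K^2+\frac13\,s_1+\frac{41}{42}\,s_2\,.
$$
The right-hand side of (\ref{bmy}) is $3c_2(X)-5s_1-6s_2$. By Noether's
formula, it follows that
$$
\frac{16}{3}\,s\ \le\ 3c_2(X)-K^2=36\chi-4K^2\,.
$$
By Corollary~\ref{crit}, we have $s\ge24\chi-3K^2$. The two inequalities
give $12K^2\ge92\chi$.
\qed

\begin{remark}\label{limits}\rm
Two questions are not settled here. First, we do not know whether
Corollary~\ref{slope} remains true when $D$ contains $(-2)$-curves, and we
do not claim that the coefficient of $n_2$ in Theorem~\ref{main} is optimal.
Second, the method does not apply to Lagrangian surfaces with cuspidal
edges, since their base divisors are not contracted.
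\end{remark}

\section{Examples}\label{examples}

\begin{example}\rm
Let $X_0=C_1\times C_2$, where both curves have genus $2$. Then
$H^0(X_0,\Omega)$ is a Lagrangian system with $F=0$, and $\tau(X_0)=0$.

Let $X\to X_0$ be a double cover branched along a smooth curve in $|2M|$,
with $M$ ample. The pull-back of the system is Lagrangian. Its base divisor
is the ramification curve, which is not contracted. We have
$\tau(X)=-2M^2$, and $K^2/\chi$ tends to $4$ when $M$ is replaced by large
multiples of itself. So the hypothesis that $F$ is contracted cannot be
dropped from any of the three corollaries.
\end{example}

\begin{example}\rm
The cone over the twisted cubic is the image of the map
$(u,v)\mapsto(u^3,u^2v,uv^2,v^3)$. It is Lagrangian in $\C^4$, because
$$
d(u^3)\wedge d(v^3)-3\,d(u^2v)\wedge d(uv^2)=0\,.
$$
The exceptional set of its minimal resolution is a $(-3)$-curve $D$. In the
notation of Proposition~\ref{prep}, we have $F=Z=D$ and $W=N=0$. This is the
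simplest critical component, with $K\cdot D-e(D)=-1$.
\end{example}

\begin{example}\rm
The surfaces of \cite{BPS} are Galois closures of rational maps of degree
$3$ from $(1,2)$-polarized abelian surfaces to the Hirzebruch surface
${\mathbb F}_3$. Their invariants are
$$
K^2=198\,,\qquad c_2=102\,,\qquad \chi=25\,,\qquad \tau=-2\,.
$$
Their base divisor consists of six disjoint $(-3)$-curves, which are
contracted. Hence
$$
3\,\tau=-6=K\cdot D-e(D)\,,
$$
so that equality holds in Theorem~\ref{main} and in Corollary~\ref{crit}.
Here $K^2/\chi=7.92$, while the bound of Corollary~\ref{slope} is $23/3$.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{BNP} M. A. Barja, J. C. Naranjo, G. P. Pirola,
\emph{On the topological index of irregular surfaces,}
J. Algebraic Geom. {\bf 16} (2007), 435--458; arXiv:math/0604364.

\bibitem{BPS} F. Bastianelli, G. P. Pirola, L. Stoppino,
\emph{Galois closure and Lagrangian varieties,}
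Adv. Math. {\bf 225} (2010), 3463--3501; arXiv:0912.3377.

\bibitem{BT} F. Bogomolov, Yu. Tschinkel,
\emph{Lagrangian subvarieties of abelian fourfolds,}
Asian J. Math. {\bf 4} (2000), 19--36.

\bibitem{G} H. Grauert,
\emph{\"Uber Modifikationen und exzeptionelle analytische Mengen,}
Math. Ann. {\bf 146} (1962), 331--368.

\bibitem{Ln} A. Langer,
\emph{Logarithmic orbifold Euler numbers of surfaces with applications,}
Proc. London Math. Soc. (3) {\bf 86} (2003), 358--396.

\bibitem{La} H. B. Laufer,
\emph{On rational singularities,}
Amer. J. Math. {\bf 94} (1972), 597--608.

\bibitem{Mi} Y. Miyaoka,
\emph{The maximal number of quotient singularities on surfaces with given
numerical invariants,}
Math. Ann. {\bf 268} (1984), 159--171.

\bibitem{Sa} K. Saito,
\emph{Theory of logarithmic differential forms and logarithmic vector
fields,}
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 27} (1980), 265--291.

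\bibitem{Se} J.-P. Serre,
\emph{Algebraic groups and class fields,}
Graduate Texts in Math. {\bf 117}, Springer, 1988.

\end{thebibliography}
\end{document}
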